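\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The minimum density of maximal 1-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is maximal 1-planar if it has a drawing with at most one crossing on every edge,
and loses this property whenever an edge is added.
Brandenburg et al.\ constructed such graphs with $n$ vertices and
$\frac{45}{17}n-\frac{84}{17}\approx 2.647n$ edges.
From below, Bar\'at and T\'oth proved the bound $\frac{20}{9}n-O(1)\approx 2.22n$,
which Huang, Ouyang, Zhang and Dong raised to $\frac{7}{3}n-3\approx 2.33n$.

We close the gap: every maximal 1-planar graph with $n\ge 3$ vertices has at least
$\frac{45}{17}n-\frac{84}{17}$ edges. We also find the exact minimum for every $n\ge 19$.
\end{abstract}

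\section{Introduction}

Graphs in this note are finite and simple, while multigraphs may have parallel edges but no loops.
We draw them on the sphere, with vertices as points and edges as simple curves that pass through no vertex.
A drawing is {\em 1-planar} if no edge carries more than one crossing, and a graph is {\em 1-planar} if it admits such a drawing.
A crossing of two adjacent edges can be removed by exchanging their initial segments,
so we assume throughout that adjacent edges do not cross.
A 1-planar graph $G$ is {\em maximal 1-planar} if $G+xy$ is not 1-planar for any two nonadjacent vertices $x$ and $y$.
A {\em maximal 1-plane graph} satisfies a weaker condition: it comes with one fixed 1-planar drawing,
and no new edge fits into that drawing.

A 1-planar graph on $n\ge 3$ vertices has at most $4n-8$ edges, see \cite{PT97}.
Those with exactly $4n-8$ edges are called {\em optimal}, and they exist precisely for $n=8$ and $n\ge 10$ \cite{BSW84}.
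Maximal 1-planar graphs can be far from optimal. Brandenburg et al.\ \cite{BEG13} showed that they can even be sparser than planar triangulations.
Write $e(n)$ and $e'(n)$ for the least number of edges in an $n$-vertex maximal 1-planar graph and maximal 1-plane graph, respectively.
Clearly $e(n)\ge e'(n)$.
The lower bounds in \cite{BEG13} are $e(n)\ge\frac{28}{13}n-O(1)$ and $e'(n)\ge 2.1n-O(1)$.
Bar\'at and T\'oth \cite{BT18} replaced both by $\frac{20}{9}n-\frac{10}{3}$.
The problem for fixed drawings has since been solved, and the best results we are aware of are the following.

\begin{theorem}\label{known}
{\rm (i) (Huang, Ouyang, Zhang and Dong \cite{HOZD25})} For every $n\ge 5$,
$$e(n)\ge e'(n)=\left\lceil\frac{7}{3}n\right\rceil-3\approx 2.33n.$$

{\rm (ii) (Brandenburg et al.\ \cite{BEG13})} For infinitely many $n$,
$$e(n)\le\frac{45}{17}n-\frac{84}{17}\approx 2.647n.$$
\end{theorem}

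We show that the bound in (ii) is the truth, including its constant term.

\begin{theorem}\label{main}
{\rm (i)} Every maximal $1$-planar graph with $n\ge 3$ vertices has at least $\frac{45}{17}n-\frac{84}{17}$ edges.

{\rm (ii)} For every $n\ge 19$,
$$e(n)=\left\lceil\frac{45n-84}{17}\right\rceil+
\begin{cases}
1 & \text{if $n\equiv 6 \pmod{17}$ or $n=24$,}\\
0 & \text{otherwise.}
\end{cases}$$
\end{theorem}

In Section~\ref{further} we describe all graphs that attain equality in (i).
We also show there that for graphs of minimum degree at least three, the sharp bound is $\frac{25}{9}n-\frac{44}{9}$.

\section{Preliminaries}

The lower bounds in \cite{BT18,BEG13,HOZD25} come from building up a fixed drawing from its $K_4$ subgraphs.
By Theorem~\ref{known}(i), the maximality of a single drawing cannot give more than $\frac73n$.
We therefore choose a good drawing, cut it along pairs of vertices, and use the freedom to put the parts together differently.

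The structural ideas in this section are known.
The graphs $G(M)$ defined below are the hole-free 4-map graphs of Chen, Grigni and Papadimitriou \cite{CGP06}, in dual form.
Lemma~\ref{frame} is a version of a lemma of Biedl and Wittnebel \cite[Section 3.1]{BW23}, see also Brandenburg \cite{B15}.
Open and closed parts at a separating pair, and the flipping argument of Lemma~\ref{flip},
appear in Brandenburg's work on recognition algorithms \cite{B15}.
We prove these facts in the form in which we need them. The new ingredient is the count in Section~\ref{count}.

A {\em frame} is a connected multigraph $M$, drawn on the sphere without crossings,
in which every face is bounded by a cycle of length three or four.
We call these faces {\em triangles} and {\em quadrangles}.
No vertex is repeated on the boundary of a face, so a frame has no cut vertex.
If $M$ has $n$ vertices, $t$ triangles and $k$ quadrangles, then Euler's formula gives
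\begin{equation}\label{euler}
2k+t=2n-4,\qquad |E(M)|=3n-6-k.
\end{equation}
Let $G(M)$ be the graph on $V(M)$ in which two vertices are adjacent if they lie on a common face of $M$.
It is 1-planar: draw both diagonals in each quadrangle, and keep one curve for each adjacent pair.

A frame is {\em reduced} if two opposite vertices of a quadrangle never lie on a second common face.
In a reduced frame the $2k$ diagonals join $2k$ different pairs, and none of these pairs is joined by an edge of $M$.

\begin{lemma}\label{frame}
Every maximal $1$-planar graph $G$ with at least three vertices equals $G(M)$ for some reduced frame $M$.
\end{lemma}

\noindent {\bf Proof.}
Take a 1-planar drawing of $G$. For each pair of crossing edges $x_1x_3$ and $x_2x_4$,
draw four new edges $x_1x_2$, $x_2x_3$, $x_3x_4$, $x_4x_1$ close to the segments that meet at the crossing.
The new edges cross nothing, and they bound a disc that contains only the crossing pair.
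Delete the pair and {\em mark} the disc.
We obtain a plane multigraph in which any two vertices adjacent in $G$ are joined by an edge or lie on a common marked face.
The next steps preserve this property.

First add edges in unmarked faces until the multigraph is connected.
Then, as long as some face is bounded by just two parallel edges, delete one of them.
The face on the other side of the deleted edge keeps its cyclic sequence of vertices, and its mark if it has one.
Now every face is an open disc whose boundary walk has length at least three.

Suppose that an unmarked face has boundary walk $v_1v_2\ldots v_\ell$ with $\ell\ge 4$.
We cannot have both $v_1=v_3$ and $v_2=v_4$. Otherwise the chord between the first and third corners
and the chord between the second and fourth corners would be two closed curves on the sphere
that meet in a single point and cross there.
So one of these chords is not a loop. Adding it splits the face into faces of lengths $3$ and $\ell-1$.
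We repeat this until all unmarked faces have length three. There are no loops, so these faces are bounded by cycles.

We have found a frame $M$ on $V(G)$ with $G\subseteq G(M)$, and maximality gives $G=G(M)$.
Among all frames with this property, choose one with the fewest quadrangles.
Suppose that $x_1x_2x_3x_4$ is a quadrangle and $x_1,x_3$ also lie on another face.
Splitting the quadrangle by an edge $x_2x_4$ then leaves $G(M)$ unchanged, contrary to the choice of $M$.
Hence $M$ is reduced. $\Box$

\medskip

A {\em link} of a frame $M$ is a pair of vertices joined by at least one edge of $M$.
If $u$ and $v$ are joined by $m\ge 1$ edges, then these edges divide the sphere into $m$ regions, the {\em lunes} of the link $uv$.
Each lune has two sides, which for $m=1$ are the two sides of the same edge.
The two faces of $M$ that lie in the lune along its sides are its {\em end faces}.
A lune is {\em closed} if both end faces are quadrangles, and {\em open} otherwise.

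\begin{lemma}\label{flip}
If $G(M)$ is maximal $1$-planar, then every link of $M$ has at most one open lune.
\end{lemma}

\noindent {\bf Proof.}
Suppose that two different lunes $L$ and $L'$ of $uv$ have triangular end faces $uvx$ and $uvy$.
All faces at $x$ lie in $L$ and all faces at $y$ lie in $L'$.
Thus $x$ and $y$ are distinct, and they are not adjacent in $G(M)$.

Cut the sphere along all edges between $u$ and $v$.
The lunes can be glued back together in any cyclic order, and each of them can first be reflected
so that $u$ and $v$ stay fixed and its two sides are exchanged.
The outcome is always a frame with the same faces as $M$.
Do this so that the triangles $uvx$ and $uvy$ share an edge between $u$ and $v$, and delete that edge.
The two triangles merge into a quadrangle $uxvy$, and we get a frame $M'$ with $G(M')=G(M)+xy$.
This graph is 1-planar, a contradiction. $\Box$

\medskip

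Next we cut a frame into frames without parallel edges.
Two parallel edges of $M$, with ends $u$ and $v$, divide the sphere into two discs.
Turn each disc into a sphere by identifying its two boundary edges.
No face of $M$ contains both edges, so we obtain two frames $M_1$ and $M_2$.
They have exactly the vertices $u$ and $v$ in common, and each has fewer vertices than $M$.
Every face of $M$ is a face of exactly one of them.
Repeat the operation on $M_1$ and $M_2$, and so on, until no parallel edges remain.
We call the resulting frames the {\em pieces} of $M$.

The faces of $M$ are partitioned among the pieces.
So $G(M)$ is the union of the graphs $G(B)$ over all pieces $B$, and if $M$ is reduced, then so are its pieces.
Let $T$ be the bipartite graph whose nodes are the pieces and the links of $M$,
where a piece $B$ is adjacent to a link $uv$ if $uv$ is an edge of $B$.
We write $n(B)$ for the number of vertices of a frame $B$.

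\begin{lemma}\label{tree}
{\rm (i)} $\sum_B (n(B)-2)=n(M)-2$, where the sum is over all pieces.

\noindent {\rm (ii)} $T$ is a tree, and for every vertex $x$ of $M$ the nodes containing $x$ span a subtree.

\noindent {\rm (iii)} The lunes of a link $uv$ correspond bijectively to the pieces having $uv$ as an edge.
The end faces of a lune are the two faces at $uv$ in the corresponding piece.
\end{lemma}

\noindent {\bf Proof.}
We use induction on $n(M)$. If $M$ has no parallel edges, then it is the only piece, $T$ is a star, and all statements are clear.
Otherwise let the first cut produce $M_1$ and $M_2$, with common vertices $u$ and $v$.

(i) This follows from $n(M_1)+n(M_2)=n(M)+2$.

(ii) The only common link of $M_1$ and $M_2$ is $uv$. So $T$ is the union of two trees with exactly one common node,
and this node contains both common vertices of $M_1$ and $M_2$.

(iii) The lunes of $uv$ are divided between $M_1$ and $M_2$, and they keep their end faces.
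For any other link $xy$, all edges between $x$ and $y$ go to the same $M_i$.
They keep their cyclic order around $x$, as well as the faces on their two sides.
Hence the pairs of end faces for $xy$ are the same in $M$ and in $M_i$. $\Box$

\section{The sharp bound -- Proof of Theorem~\ref{main}}\label{count}

For a graph $G$ with $n$ vertices and $E$ edges, define its {\em excess} as
$$X(G)=17E-45n+84.$$
Theorem~\ref{main}(i) says that maximal 1-planar graphs have nonnegative excess.
We are going to write the excess as a sum of nonnegative terms.

Let $G$ be maximal 1-planar with $n\ge 3$, and fix a reduced frame $M$ with $G=G(M)$.
Suppose that $M$ has $k$ quadrangles and $b$ pieces, and let $z$ be the number of links with no open lune.
An edge of a piece $B$ is {\em closed} if both faces of $B$ at this edge are quadrangles, and {\em open} otherwise.
By Lemmas~\ref{flip} and~\ref{tree}(iii), every link is an open edge of at most one piece,
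and exactly $z$ links are open in no piece.

Let $k(B)$, $t(B)$ and $s(B)$ be the numbers of quadrangles, triangles and closed edges of $B$.
Let $r(B)$ be the number of edges of $B$ that lie between a triangle and a quadrangle.
The {\em weight} of $B$ is
$$w(B)=6(n(B)-3)+17k(B)-11s(B).$$

\begin{lemma}\label{identity}
With the above notation,
\begin{equation}\label{edges}
E=3n-5+k-b,\qquad \sum_B s(B)=b-1+z,
\end{equation}
and
\begin{equation}\label{excess}
X(G)=11z+\sum_B w(B).
\end{equation}
\end{lemma}

\noindent {\bf Proof.}
Let $p$ be the number of links.
A link has as many lunes as edges. So by Lemma~\ref{tree}(iii) the pieces have $|E(M)|$ edges in total,
and this is also the number of edges of $T$.
As $T$ is a tree with $b+p$ nodes, we have $|E(M)|=b+p-1$.
Together with (\ref{euler}), this gives $p=3n-5-k-b$.
Since $M$ is reduced, $E=p+2k$, which is the first equation in (\ref{edges}).
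The pieces have $p-z$ open edges altogether, so they have $|E(M)|-(p-z)=b-1+z$ closed edges. This is the second equation.

By Lemma~\ref{tree}(i), $\sum_B(n(B)-3)=n-2-b$. Therefore
\begin{align*}
11z+\sum_B w(B)&=11z+6(n-2-b)+17k-11(b-1+z)\\
&=6n-1+17k-17b\\
&=17(3n-5+k-b)-45n+84=X(G).\quad\Box
\end{align*}

A piece with three vertices is a 3-cycle with two triangular faces. We call such a piece {\em trivial}.

\begin{lemma}\label{weight}
Let $B$ be a piece of $M$.

\noindent {\rm (i)} If all faces of $B$ are triangles, then $w(B)=6(n(B)-3)$.

\noindent {\rm (ii)} If $B$ has both triangles and quadrangles, then $w(B)\ge 12$.

\noindent {\rm (iii)} If all faces of $B$ are quadrangles, then $w(B)=n(B)-8$, and either $B$ is the cube or $n(B)\ge 10$.

\noindent In particular, trivial pieces and cubes have weight $0$, and every other piece has weight at least $2$.
\end{lemma}

\noindent {\bf Proof.}
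In this proof $n,k,t,s,r$ refer to $B$. Part (i) is immediate, since $k=s=0$.
Counting the sides of the quadrangles gives $4k=2s+r$, and (\ref{euler}) gives $n-3=k+\frac t2-1$. Hence
\begin{equation}\label{w}
w(B)=k+3t+\frac{11}{2}r-6.
\end{equation}

(ii) The same two equations show that $r$ and $t$ are even.
Both kinds of faces occur, so some edge separates a triangle from a quadrangle.
Thus $k\ge 1$, $t\ge 2$ and $r\ge 2$, and (\ref{w}) gives $w(B)\ge 1+6+11-6=12$.

(iii) Now $t=r=0$ and $k=n-2$, so $w(B)=n-8$.
All faces have even length, so $B$ is bipartite. Let its smaller color class have $m$ vertices, where $2\le m\le n/2$.
Each face has two opposite vertices in this class, and different faces give different pairs because $B$ is reduced. It follows that
$$2m-2\le n-2\le\binom m2 .$$
This forces $m\ge 4$ and $n\ge 8$. For $n=9$ we would get $m=4$ and $7\le 6$, so $n\ne 9$.

Finally let $n=8$. Then $B$ has $12$ edges and two color classes of size four.
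No vertex has degree two, as its two neighbors would be opposite in two faces.
So $B$ is 3-regular. It is therefore $K_{4,4}$ minus a perfect matching, which is the cube. $\Box$

\subsection{A construction}

Following \cite{BEG13}, a vertex of degree two is called a {\em hermit}.
The idea of attaching hermits to the uncrossed edges of optimal graphs comes from \cite{BEG13}, see also \cite{HMS12}.
To reach every value of $n$, we need a flexible version of this construction.

\begin{lemma}\label{rigid}
Let $H$ be an optimal $1$-planar graph with $N$ vertices.

\noindent {\rm (i)} Every $1$-planar drawing of $H$ has exactly $2N-4$ uncrossed edges.

\noindent {\rm (ii)} If $H$ is a subgraph of a $1$-planar graph $F$, then every component of $F-V(H)$ has at most two neighbors in $H$.
\end{lemma}

\noindent {\bf Proof.}
(i) Consider a 1-planar drawing of $H$ with $c$ crossings.
Deleting one edge at each crossing leaves a plane graph. So $4N-8-c\le 3N-6$, that is, $c\ge N-2$.
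Let $R$ be the plane graph whose vertices are the vertices and the crossings of $H$,
and whose edges are the $4c$ halves of the crossed edges.
It is simple and bipartite, so $4c\le 2(N+c)-4$, that is, $c\le N-2$.
Hence $c=N-2$, and $4N-8-2c=2N-4$ edges are uncrossed.

(ii) Take a 1-planar drawing of $F$, and define $R$ from the drawing of $H$ contained in it.
We have seen that $R$ attains the edge bound for bipartite plane graphs.
So each face of $R$ is bounded by a 4-cycle, made of two crossings and two vertices of $H$.
The edges of $R$ are parts of edges that are already crossed, so no further edge of $F$ crosses them.
Thus a component of $F-V(H)$, together with the interiors of the edges leaving it, lies in one face of $R$. $\Box$

\medskip

Let $G$ be a graph with a 1-planar drawing, and let $uv$ be an uncrossed edge.
Let $a=0$ or $a\ge 2$, and let $-1\le j\le 11$.
Take an optimal graph $H$ with $N=8+a$ vertices, which exists by \cite{BSW84}, and a 1-planar drawing of it.
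Glue $H$ to $G$ by identifying one uncrossed edge of $H$ with $uv$.
For each of the other $2N-5$ uncrossed edges $f$ of $H$, add a set $A_f$ of new vertices,
and join them to each other and to both ends of $f$.
If $j\ge 0$, then $j$ of the sets $A_f$ have two elements. If $j=-1$, then one of them is empty.
All the remaining sets have one element.
We call the resulting graph $G^*$ an {\em $(a,j)$-extension} of $G$ at $uv$.

\begin{lemma}\label{extension}
Let $G^*$ be an $(a,j)$-extension of a maximal $1$-planar graph $G$ with at least three vertices.

\noindent {\rm (i)} $G^*$ has a $1$-planar drawing in which the crossing pairs are those of $G$ and those of $H$.

\noindent {\rm (ii)} $G^*$ is maximal $1$-planar.

\noindent {\rm (iii)} $G^*$ has $17+3a+j$ more vertices than $G$.
The difference $X(G^*)-X(G)$ is $a+6j$ if $j\ge 0$, and $a+11$ if $j=-1$.
\end{lemma}

\noindent {\bf Proof.}
(i) Two drawings can be glued along an uncrossed edge without new crossings:
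cut both spheres open along the edge, glue the two discs together, and keep one of the two copies of the edge.
Apply this to $G$ and $H$, and then to plane drawings of the added copies of $K_3$ and $K_4$.

(ii) We regard edges as two-element sets, and put $A_{uv}=V(G)\setminus\{u,v\}$.
Every vertex outside $H$ now lies in exactly one set $A_f$.
Each component of the graph induced by $A_f$ is adjacent to both ends of $f$.
For $f=uv$ this holds because $G$ is 2-connected by Lemma~\ref{frame}.
Let $\pi(x)=f$ for $x\in A_f$, and $\pi(x)=\{x\}$ for $x\in V(H)$.

Suppose that $x$ and $y$ are nonadjacent and $F=G^*+xy$ is 1-planar.
As $H$ is optimal, $x$ and $y$ are not both in $H$, so we may assume that $x\in A_f$ for some $f$.
The component of $F-V(H)$ containing $x$ is adjacent to all vertices of $f\cup\pi(y)$.
By Lemma~\ref{rigid}(ii) we get $\pi(y)\subseteq f$, which means that $y\in A_f\cup f$.
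If $f\ne uv$, then $A_f\cup f$ is a clique of $G^*$, so $x$ and $y$ are adjacent.
If $f=uv$, then $G+xy$ is 1-planar, although $G$ is maximal. Both cases are impossible.

(iii) For $j=0$ we add $(N-2)+(2N-5)=17+3a$ vertices and $(4N-9)+2(2N-5)=45+8a$ edges,
so the excess grows by $a$.
A second vertex in a set $A_f$ brings three edges, and adds $51-45=6$ to the excess.
Leaving a set empty saves one vertex and two edges, and adds $45-34=11$. $\Box$

\subsection{Proof of Theorem~\ref{main}}

Let $G$ be a maximal 1-planar graph with $n\ge 3$ vertices and $E$ edges.
By (\ref{excess}) and Lemma~\ref{weight},
\begin{equation}\label{gap}
X(G)=0\qquad\text{or}\qquad X(G)\ge 2.
\end{equation}
In particular $17E\ge 45n-84$, which proves part (i).

For part (ii), let $g(n)=\lceil(45n-84)/17\rceil$.
We have $E=g(n)$ exactly when $0\le X(G)\le 16$, and $E=g(n)+1$ exactly when $17\le X(G)\le 33$.

First we exclude $E=g(n)$ in the two exceptional cases.
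If $n\equiv 6\pmod{17}$, then $X(G)\equiv 1\pmod{17}$, and (\ref{gap}) gives $X(G)\ge 18$.
Suppose now that $n=24$ and $E=g(24)=59$, so that $X(G)=7$.
By (\ref{excess}) and Lemma~\ref{weight}, we have $z=0$, and no piece has both triangles and quadrangles.
Hence $s(B)=2k(B)$ for every piece. Now (\ref{edges}) gives $b=2k+1$ and $E=3n-6-k$, so $k=7$.
But by Lemma~\ref{weight}(iii), each $k(B)$ is $0$, $6$ or at least $8$, and such numbers cannot add up to $7$.

It remains to give examples. The graph $K_3$ is maximal 1-planar and has excess $0$.
By Lemma~\ref{extension}, its $(a,j)$-extensions are maximal 1-planar graphs with $n=20+3a+j$ vertices. We use the following ones.
$$
\begin{array}{c|rrrrrrrrr}
n&19&20&21&22&23&24&25&26&27\\ \hline
a&0&0&0&0&0&0&2&2&2\\
j&-1&0&1&2&3&4&-1&0&1\\
X&11&0&6&12&18&24&13&2&8
\end{array}
$$
$$
\begin{array}{c|rrrrrrrrr}
n&28&29&30&31&32&33&34&35&41\\ \hline
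a&2&3&3&3&4&4&4&5&7\\
j&2&0&1&2&0&1&2&0&0\\
X&14&3&9&15&4&10&16&5&7
\end{array}
$$
These graphs have $g(n)+1$ edges for $n=23$ and $n=24$, and $g(n)$ edges otherwise.
A $(0,0)$-extension adds $17$ vertices and does not change the excess.
By Lemma~\ref{extension}(i) there is always an uncrossed edge at which to perform it.
Repeated $(0,0)$-extensions of the listed graphs with $n\ne 24$ give the required graph for every remaining $n\ge 19$. $\Box$

\subsection{Extremal graphs, and graphs without hermits}\label{further}

Since (\ref{excess}) is an identity, it also determines the cases of equality.

\begin{theorem}\label{equality}
A graph with $n\ge 3$ vertices is maximal $1$-planar with exactly $\frac{45}{17}n-\frac{84}{17}$ edges
if and only if it arises from $K_3$ by a possibly empty sequence of $(0,0)$-extensions.
\end{theorem}

\noindent {\bf Proof.}
The ``if'' part follows from Lemma~\ref{extension}.
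Conversely, let $G$ be maximal 1-planar with $X(G)=0$. Then $z=0$, and every piece is trivial or a cube.
The edges of cubes are closed and those of trivial pieces are open, so every link is an edge of exactly one trivial piece.

Root $T$ at a trivial piece. Each cube has one parent link and eleven child links,
and each of these eleven links has exactly one trivial piece among its children.
Every trivial piece other than the root occurs in this way, because two trivial pieces share no link.
Start with the root, and go through the cubes in order of their distance from it.
For a cube $B$, add the optimal graph $G(B)$, drawn with the edges of $B$ uncrossed, together with its eleven trivial pieces.
The parent link of $B$ is an edge of a piece added earlier, so it is uncrossed by Lemma~\ref{extension}(i).
By Lemma~\ref{tree}(ii), the other six vertices of $B$ and the third vertices of the eleven trivial pieces are new and distinct.
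So each step is a $(0,0)$-extension, and the final graph is $G$. $\Box$

\medskip

All these extremal graphs contain hermits. Forbidding hermits raises the minimum density, but it stays below $3$.

\begin{theorem}\label{mindeg}
Every maximal $1$-planar graph with $n\ge 5$ vertices and minimum degree at least three has at least
$\frac{25}{9}n-\frac{44}{9}$ edges. This is attained for $n=27q+5$, for every integer $q\ge 1$.
\end{theorem}

\noindent {\bf Proof.}
For a piece $B$, let $d(B)$ be the number of open edges of $B$ whose link is also an edge of some other piece.
Such a link is open only in $B$, so it is closed in the other piece. Hence $\sum_B d(B)\le\sum_B s(B)$.
By (\ref{edges}) we also have $b-1\le\sum_B s(B)$.
Using (\ref{euler}), (\ref{edges}), Lemma~\ref{tree}(i) and $4k(B)=2s(B)+r(B)$, we obtain
\begin{align*}
9E-25n+44&=2(n-2)+9k-6b-3(b-1)\\
&\ge\sum_B\bigl(11k(B)+t(B)-6-5s(B)+2d(B)\bigr)\\
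&=\sum_B\Bigl(k(B)+t(B)+\frac52r(B)+2d(B)-6\Bigr).
\end{align*}
We check that every term of the last sum is nonnegative.
If $B$ has only quadrangles, then $k(B)\ge 6$ by Lemma~\ref{weight}(iii).
If it has both kinds of faces, then $t(B)\ge 2$ and $r(B)\ge 2$, which is enough.
If it has only triangles, then the term equals $2(n(B)+d(B)-5)$, and only $n(B)\le 4$ needs attention.
For $n(B)=4$ we have $d(B)\ge 1$, because $n\ge 5$ and $T$ is connected.
For $n(B)=3$ we have $d(B)\ge 2$. Otherwise both links of $B$ at some vertex $x$ would be leaves of $T$.
By Lemma~\ref{tree}(ii), $x$ would then lie in no other piece, and it would be a hermit.

For sharpness, start with a plane $K_4$. Apply $q-1$ extensions of type $(0,10)$, and then one of type $(0,11)$.
A $(0,10)$-extension creates exactly one hermit. We perform the next extension at an edge of this hermit, which raises its degree.
The final graph is maximal 1-planar by Lemma~\ref{extension}, and it has minimum degree three.
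It has $n=27q+5$ vertices and $75q+9=\frac{25n-44}{9}$ edges. $\Box$

\medskip

\noindent {\bf Remark.}
Theorems~\ref{known} and~\ref{main} give $e(n)-e'(n)=\frac{16}{51}n+O(1)$,
so the two notions of maximality lead to different minimum densities.
The formula in Theorem~\ref{main}(ii) does not extend to all small $n$. For instance, $K_6$ is 1-planar, so $e(6)=15$.
We have not determined all of the finitely many values with $n\le 18$.

\end{document}
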